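\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem*{MainThm}{Main Theorem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\SYT}{{\rm SYT}}
\newcommand{\short}{{\tt shortroots}}

\begin{document}
\pagestyle{plain}

\title{A deformation proof of the (co)minuscule Littlewood-Richardson rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the jeu de taquin rule of [Thomas-Yong '09] for the
Schubert calculus of \emph{minuscule} and \emph{cominuscule} flag varieties.
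An intersection number is, up to a known factor, the squared length of a
projection of an antisymmetric tensor. By Drinfeld's twist theorem, this length
survives $q$-deformation, and at $q=0$ it counts tableaux. One argument covers all
simply-laced types, and the others follow by duality. We assume neither the
classical rules nor the uniqueness of rectification; both come out of the proof.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Our purpose is to prove the Littlewood-Richardson rule of Thomas and
Yong~\cite{TY} by an argument that makes no distinction between classical and
exceptional root systems.

Let $G$ be a complex simple group, with opposite Borel subgroups $B,B_-$, Weyl
group $W$ and simple roots $\Delta$. Let $P\supseteq B$ be the maximal parabolic
subgroup given by $\Delta_P=\Delta\setminus\{\beta\}$. (Allowing $G$ to be
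reductive yields the same varieties $G/P$.) Call $G/P$ {\bf cominuscule} if
$\beta$ has coefficient at most one in each positive root. In that case let
$\Lambda$ be the set of positive roots that involve $\beta$, with $x\preceq y$
when $y-x$ is a sum of simple roots. Call $G/P$ {\bf minuscule} if the same
condition holds for $\beta^\vee$ in the dual root system, and then form $\Lambda$
there. Up to isomorphism, these are the posets of~\cite{TY}.

Elements of $\Lambda$ are {\bf boxes}, and lower order ideals are {\bf (straight)
shapes}. The shapes $\lambda$ are the inversion sets of the minimal length
representatives $w_\lambda$ of $W/W_P$, and containment is Bruhat order;
see~\cite{Proctor84} and~\cite[Section~2]{BS}. Write $\sigma_\lambda\in
H^\star(G/P)$ for the class of $\overline{B_-w_\lambda P/P}$. The object of the
rule is to compute the {\bf Schubert intersection numbers} in
\[\sigma_\lambda\cdot\sigma_\mu=\sum_\nu c_{\lambda,\mu}^{\nu}\,\sigma_\nu .\]

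The earlier proofs known to us go through the Lie types one at a time. Thomas and
Yong take the Grassmannians and isotropic Grassmannians from
Sch\"utzenberger~\cite{Sch}, Worley~\cite{Worley} and Pragacz~\cite{Pragacz}.
They settle $E_6$ and $E_7$ with three geometric recursions and an analysis of the
shapes that those recursions miss. Chaput and Perrin~\cite{CP} observe that jeu de
taquin defines an associative product, which reduces the work in each type to
multiplication by generators. Both proofs rest on Proctor's theorem~\cite{Proctor}
that rectification is unique (reproved for these posets in~\cite{TY2}). The
$K$-theoretic extension by Buch and Samuel~\cite{BS} uses a computer for the
exceptional types. None of these results is used below.

\subsection{Statement of the main result}
For shapes $\lambda\subseteq\nu$, a {\bf standard tableau} of {\bf skew shape}
$\nu/\lambda=\nu\setminus\lambda$ labels those boxes by
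$1,2,\ldots,|\nu/\lambda|$, increasingly along $\prec$. These tableaux form the set
$\SYT(\nu/\lambda)$. Put $f^\nu=|\SYT(\nu)|$.

Let $T\in\SYT(\nu/\lambda)$. Among the boxes outside $\nu/\lambda$ that lie below
a box of $\nu/\lambda$, choose a maximal one and call it vacant. As long as some
labeled box covers the vacant box, move the least label on such a box into the
vacancy, so that the box it came from becomes the vacant one. This is a {\bf jeu de
taquin slide}. Repeated slides lead to a tableau of straight shape, a
{\bf rectification} of $T$. Finally, $\short$ counts the short roots in a set of
boxes; it is zero in the simply-laced types.

\begin{MainThm}[\cite{TY}; the first assertion is from \cite{Proctor}]
Each standard tableau has only one rectification. Let $\lambda,\mu,\nu$ be shapes,
fix any $S\in\SYT(\mu)$, and let $e_{\lambda,\mu}^\nu$ count the tableaux in
$\SYT(\nu/\lambda)$ that rectify to $S$ (there are none if
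$\lambda\not\subseteq\nu$). Then
\[c_{\lambda,\mu}^\nu=
\begin{cases}
e_{\lambda,\mu}^\nu & \mbox{if $G/P$ is minuscule,}\\
2^{\short(\nu/\lambda)-\short(\mu)}\,e_{\lambda,\mu}^\nu
 & \mbox{if $G/P$ is cominuscule.}
\end{cases}\]
\end{MainThm}

The proof takes place in the tensor powers of the tangent space $V$ of $G/P$. The
boxes form a basis of $V$, so a tableau, read as a word, is a tensor. A shape $\nu$
gives a unit antisymmetric tensor $v_\nu$, and a straight tableau $S$ gives an
orthogonal projection $\pi_S$. In the simply-laced types, integration of invariant
forms shows that
\[c_{\lambda,\mu}^\nu=f^\nu\,\|(\pi_R\otimes\pi_S)v_\nu\|^2
\qquad\mbox{for $R\in\SYT(\lambda)$, $S\in\SYT(\mu)$.}\]
We deform the vector and the projections without changing the right-hand side. In
the limit, the vector is spread evenly over the $f^\nu$ tableaux of shape $\nu$, and
$\pi_S$ selects the tableaux that rectify to $S$.

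Apart from basic facts about Schubert classes and highest weight modules, we quote
one substantial result: Drinfeld's twist theorem, in its formal power series
version (Theorem~\ref{thm:drinfeld}). It is a statement about arbitrary semisimple
Lie algebras, and involves neither flag varieties nor tableaux.

Each step has an ancestor. The description of Schubert classes by invariant forms
is Kostant's~\cite{Kostant63}; see also~\cite{KT}. The limit is the crystal limit of
Date-Jimbo-Miwa~\cite{DJM} and Kashiwara~\cite{Kashiwara}. We prove directly the
little that we need from these two theories. In type $A$, the relation of slides to
crystal operators is explained by van Leeuwen~\cite{vL}. The deformed tensors lie
in the quantum exterior algebras of Berenstein and Zwicknagl~\cite{BZ,Zw}, and
Donin and Shnider~\cite{DS} exploited the simple behavior of Drinfeld's associator
on symmetric spaces in order to quantize them. What we believe to be new is the
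combination of these ideas into a proof of the rule, along with the uniform
Lemma~\ref{lem:slide}.

Section~2 sets up the tensors and projections, and Section~3 shows them in an
example. Section~4 finds jeu de taquin in the limit. The Main Theorem is proved in
Section~5, except for the deformation step, which occupies Section~6. Section~7
contains remarks and problems.

\section{Shapes, words and the tangent representation}

Except in Section~\ref{sec:nonsimply}, $G$ is simply-laced, so that minuscule and
cominuscule mean the same thing. Roots have squared length $2$.

\subsection{Facts about $\Lambda$}
The sum of two boxes $x,y$ is never a root, so $(x,y)\geq 0$. If $(x,y)>0$, then
$x-y$ is a root or zero, so $x$ and $y$ are comparable.

For $\delta\in\Delta_P$, call a box $x$ {\bf $\delta$-low} if $(x,\delta)=-1$ and
{\bf $\delta$-high} if $(x,\delta)=1$. All other boxes are orthogonal to $\delta$,
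and $x\mapsto x+\delta$ is a bijection from the low boxes to the high ones. Every
covering relation $x\prec y$ is of this form. Indeed, some simple root $\delta$
occurring in $y-x$ has $(y-x,\delta)>0$, and then $x+\delta$ or $y-\delta$ is a box
of the interval $[x,y]$.

The {\bf weight} $\wt$ of a set or sequence of boxes is the negative of its sum.

\begin{Lemma}\label{lem:roots}
\begin{itemize}
\item[(a)] For each $\delta\in\Delta_P$, the $\delta$-low boxes form a chain.
\item[(b)] A shape $\lambda$ is the only subset of $\Lambda$ of weight
$\wt(\lambda)$.
\end{itemize}
\end{Lemma}
\begin{proof}
If $x,y$ are low, then $(x,y)=(x+\delta,y)+1>0$. This gives (a). For (b), let $\rho$
be half the sum of the positive roots. The linear form $x\mapsto(w_\lambda x,\rho)$
is negative on $\lambda$ and positive on the other boxes, so $\lambda$ is the
unique subset on which its sum is least.
\end{proof}

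\subsection{Words and projections}\label{sec:words}
Let $L$ be the Levi subgroup of $P$, let $\fs=[\mathfrak l,\mathfrak l]$, and let
$V=\mathfrak g/\mathfrak p$. The weights of $V$ are the negatives of the boxes. By
the above they form one $W_P$-orbit, so $V$ is an irreducible minuscule
$\fs$-module. Hence it has a basis, which we identify with $\Lambda$, in which the
Chevalley generators $E_\delta,F_\delta$ have entries $0$ and $1$. The {\bf words}
$\ba=a_1\cdots a_n$ in the boxes form a basis of $V^{\otimes n}$, which we declare
orthonormal. We identify a tableau with the word whose $j$th letter is the box
labeled $j$.

The {\bf $\delta$-heights} of $\ba$ are $h_j=(\wt(a_1\cdots a_j),\delta)$, for
$0\leq j\leq n$. They start at $0$, go up by one at a low letter, and go down by one
at a high letter. For a real number $t>0$, put $H_\delta\ba=h_n\ba$ and
\begin{equation}\label{eqn:EF}
\begin{aligned}
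E_\delta\,\ba&=\sum_{j:\ a_j\ {\rm high}}t^{\,h_{j-1}+h_j-h_n}\
 a_1\cdots(a_j-\delta)\cdots a_n,\\
F_\delta\,\ba&=\sum_{j:\ a_j\ {\rm low}}t^{\,h_{j-1}+h_j-h_n}\
 a_1\cdots(a_j+\delta)\cdots a_n.
\end{aligned}
\end{equation}
The exponent does not depend on the $j$th letter, so $F_\delta$ is the transpose of
$E_\delta$. At $t=1$ this is the usual action of $\fs$. In general it is the action
of the quantized enveloping algebra $U_q(\fs)$, $q=t^2$, on the $n$th tensor power of
its minuscule module, for the coproduct
$X\mapsto X\otimes t^{-H_\delta}+t^{H_\delta}\otimes X$, where $X=E_\delta,F_\delta$.

These modules are completely reducible, and the irreducibles have the classical
characters. We need two standard facts; see~\cite[Chapters~2, 5 and~5A]{Jantzen}.
\begin{itemize}
\item[(I)] (\emph{Minuscule Pieri rule}) The irreducible of highest weight $\gamma$,
tensored with $V$, contains once each irreducible with dominant highest weight
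$\gamma-x$, $x\in\Lambda$, and nothing else. So the multiplicity of the highest
weight $\gamma$ in $V^{\otimes n}$ is the number of words of weight $\gamma$ that are
{\bf dominant}, i.e., have no negative $\delta$-height for any $\delta$.
\item[(II)] (\emph{Rank one}) On the subspace where $H_\delta=m$, each nonzero
eigenvalue of $F_\delta E_\delta$ equals $[r][m+r+1]$ for some integer
$r\geq\max(1,-m)$. Here $[k]=t^{2-2k}+t^{6-2k}+\cdots+t^{2k-2}$.
\end{itemize}
For fixed $n$, the weight of a word is determined by its pairings with $\Delta_P$,
so no information is lost by regarding it as a weight of $\fs$.

Let $\pi_\gamma(t)$ be the projection of $V^{\otimes n}$ onto its isotypic component
of highest weight $\gamma$. It is an orthogonal projection, since the transpose of
$E_\delta$ is $F_\delta$. Abbreviate $\pi_{\wt(\lambda)}$ to $\pi_\lambda$. If $S$
is a straight standard tableau with $n$ boxes, whose first $j$ labels fill the shape
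$\lambda_j$, define
\[\pi_S(t)=\prod_{j=1}^n\bigl(\pi_{\lambda_j}(t)\otimes 1^{\otimes(n-j)}\bigr).\]
Isotypic projections commute with module endomorphisms, so the factors commute and
$\pi_S(t)$ is an orthogonal projection. By (I) its image is irreducible. By
Lemma~\ref{lem:roots}(b), $\pi_{S'}(t)\pi_S(t)=0$ for every other straight tableau
$S'$ with $n$ boxes. A projection written without its argument is taken at $t=1$.

Lastly, let $v_\nu\in\bigwedge^{|\nu|}V\subseteq V^{\otimes|\nu|}$ be the wedge of
the boxes of $\nu$, scaled to length one. Since $\nu$ is a lower order ideal, every
$E_\delta$ kills $v_\nu$ at $t=1$. Thus $v_\nu$ generates an irreducible $L$-module
$V_\nu$ of highest weight $\wt(\nu)$.

\section{An example of the deformation}

Take $G/P=Gr(2,\C^4)$. Here $\Delta_P=\{\delta,\delta'\}$, and the boxes are
$a=\beta$, $b=a+\delta$, $c=a+\delta'$ and $d=a+\delta+\delta'$. For
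$\nu=\{a,b,c\}$, the vector that we construct in Section~6 is proportional to
\[(abc-acb)-t^2(bac-cab)+t^4(bca-cba).\]
At $t=1$ this is the wedge of the three boxes. At $t=0$ only the two standard
tableaux of shape $\nu$ remain, with coefficients of equal size.

Next, slide the tableau $bcd$ into $a$. The word changes by
$bcd\mapsto acd\mapsto acb$. The $\delta$-heights of $bcd$ are $0,-1,0,-1$, and the
$\delta'$-heights of $acd$ are $0,1,0,-1$. In both steps, the letter that changes is
the one at which the heights first reach their minimum.

\section{Jeu de taquin as a limit}

\subsection{Slides and raises}
Suppose that the least $\delta$-height of a word $\ba$ is negative, and is first
attained by $h_j$. Then $a_j$ is high, and we let ${\tt raise}_\delta(\ba)$ be the
word with $a_j$ replaced by $a_j-\delta$. This is the crystal raising operator.

\begin{Lemma}\label{lem:slide}
Each move of a label during a slide changes the word by a ${\tt raise}_\delta$.
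\end{Lemma}
\begin{proof}
The slide takes place in the set $\Theta$ made of the skew shape and the initial
vacant box. By the maximality of that box, $\Theta$ is convex: it contains every box
lying between two of its boxes. Suppose that $x$ is vacant, that the labels on
$\Theta\setminus\{x\}$ increase along $\prec$, and that the label $j$ is about to move
from $x+\delta$ to $x$. By convexity, $j$ is the least label anywhere above $x$. In
particular, the labels still increase after the move.

Let $a\neq x$ be a $\delta$-low box. By Lemma~\ref{lem:roots}(a), it is comparable
with $x$.

If $a$ has a label $i<j$, then $a$ is not above $x$, so
$a\prec a+\delta\prec x+\delta$. Hence $a+\delta$ lies in $\Theta$. Being high, it is
not $x$, so it has a label strictly between $i$ and $j$. Therefore every final
segment of the first $j-1$ letters has at least as many high letters as low ones.
That is, $h_k\geq h_{j-1}$ for $0\leq k<j$.

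If $a+\delta$ has a label $i>j$, then $a+\delta$ is not below $x+\delta$, so
$x\prec a\prec a+\delta$. Hence $a$ lies in $\Theta$. Being low, it is not
$x+\delta$, so it has a label strictly between $j$ and $i$. Therefore $h_k\geq h_j$
for $k>j$.

Since $h_j=h_{j-1}-1$, the least height is negative and is first attained by $h_j$.
\end{proof}

\subsection{The limit of the projections}
All limits are taken as $t\to0$.

\begin{Lemma}\label{lem:rankone}
Let $\bb={\tt raise}_\delta(\ba)$. Then $Y(t)\bb\to\ba$ for some operators $Y(t)$ of
norm at most $1$ that commute with every $\pi_\gamma(t)$ and have image orthogonal
to $\ker E_\delta$.
\end{Lemma}
\begin{proof}
Drop the subscript $\delta$. Let $m$ be the last height of $\ba$ and $-e$ the least.
For $r\geq\max(1,-m)$ put
\[\kappa_r=\sqrt{[r][m+r+1]}=t^{1-2r-m}(1+o(1)),\]
and let $p_r$ be the orthogonal projection onto the subspace where $H=m$ and
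$FE=\kappa_r^2$. Then $\|p_rF\|=\|Ep_r\|\leq\kappa_r$. So $Y=\kappa_e^{-1}p_eF$ has
the three listed properties, and it suffices to show that
$\langle Y\bb,\ba\rangle\to1$.

The heights of $\bb$ are at least $1-e$, and the last is $m+2$. By (\ref{eqn:EF}),
every exponent of $t$ in $E\ba$ or $F\bb$ is at least $1-2e-m$, with equality for the
coefficient of $\ba$ in $F\bb$. Thus $\|E\ba\|$ and $\|F\bb\|$ are $O(\kappa_e)$.
Since $F\bb$ is orthogonal to $\ker E$, (II) gives
\[\sum_r\langle p_rF\bb,\,p_r\ba\rangle=\langle F\bb,\ba\rangle=\kappa_e(1+o(1)).\]
A term with $r<e$ is bounded by $\kappa_r=o(\kappa_e)$. For $r>e$ we have
$\|p_r\ba\|\leq\|E\ba\|/\kappa_r=o(1)$, so these terms are $o(\kappa_e)$ too. The
remaining term is $\kappa_e\langle Y\bb,\ba\rangle$.
\end{proof}

\begin{Proposition}\label{prop:limit}
Let $S$ be a rectification of a standard tableau $T$. Then $\pi_S(t)T\to T$, while
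$\pi_{S'}(t)T\to0$ for every other straight standard tableau $S'$ of the same size.
In particular, $T$ has only one rectification.
\end{Proposition}
\begin{proof}
Say that a word $\ba$ has {\bf type} $\gamma$ if $\pi_\gamma(t)\ba\to\ba$. By
Lemma~\ref{lem:rankone}, if a raise of $\ba$ has type $\gamma$, then so does $\ba$.

We claim that a dominant word of weight $\gamma$ has type $\gamma$. Let $p(t)$ be the
orthogonal projection onto the highest weight vectors of weight $\gamma$. Its trace is
$\sum\|p(t)\ba\|^2$, summed over the words of weight $\gamma$, and by (I) this equals
the number of dominant ones. A word that is not dominant has a raise, so its term
tends to $0$ by Lemma~\ref{lem:rankone}. No term exceeds $1$, so the term of each
dominant word tends to $1$. This proves the claim.

Let $\lambda_j$ be the shape filled by the first $j$ labels of $S$. The first $j$
letters of $S$ form a dominant word, since each $\delta$-high letter $x$ is preceded
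by $x-\delta$. A raise either fixes a given prefix of a word or acts on it as a raise.
So by Lemma~\ref{lem:slide}, the first $j$ letters of $T$ form a word of type
$\wt(\lambda_j)$. This holds for all $j$, whence $\pi_S(t)T\to T$. The rest follows
from $\pi_{S'}(t)\pi_S(t)=0$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Intersection numbers as squared lengths}
Here $t=1$. Chevalley's formula says that $\sigma_\Box\sigma_\lambda$ is the sum of
the $\sigma_\nu$ over the shapes $\nu$ obtained by adding a box to $\lambda$. Hence
$\sigma_\Box^n=\sum_{|\nu|=n}f^\nu\sigma_\nu$. For an $L$-endomorphism $A$ of
$V^{\otimes n}$, define
\[\chi(A)=\sum_{|\nu|=n}f^\nu\langle Av_\nu,v_\nu\rangle\,\sigma_\nu
\in H^{2n}(G/P;\C).\]

\begin{Proposition}\label{prop:forms}
$\chi(A\otimes A')=\chi(A)\chi(A')$.
\end{Proposition}
\begin{proof}
Let $x_1\wedge\cdots\wedge x_n\in V^{\otimes n}$ denote the signed sum over all
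orderings of the factors. Define an $(n,n)$-form $\omega(A)$ on $V$ by
\[\omega(A)(x_1,\bar y_1,\ldots,x_n,\bar y_n)=
\langle A(x_1\wedge\cdots\wedge x_n),\,y_1\wedge\cdots\wedge y_n\rangle .\]
If $\langle A_ix,y\rangle=\xi_i(x)\overline{\eta_i(y)}$ for linear forms
$\xi_i,\eta_i$ on $V$, then $\omega(A_1\otimes\cdots\otimes A_n)$ is
$\xi_1\wedge\bar\eta_1\wedge\cdots\wedge\xi_n\wedge\bar\eta_n$. So by linearity,
$\omega(A\otimes A')=\omega(A)\wedge\omega(A')$.

Write $G/P=K/(K\cap L)$, where $K$ is the compact form given by the Chevalley
generators. The group $K\cap L$ is unitary on $V$, so $\omega(A)$ extends to a
$K$-invariant form on $G/P$. An element of the center of $K\cap L$ acts on $V$ by
$-1$. Hence invariant forms of odd degree vanish, and $\omega(A)$ is closed. The form
$\omega(1_V)$ is proportional to a K\"ahler form, so its class is $z\sigma_\Box$ with
$z\neq0$. It remains to show that $[\omega(A)]=z^n\chi(A)$.

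The coefficient of $\sigma_\nu$ in $[\omega(A)]$ is the integral of $\omega(A)$ over
the cell $Bw_\nu P/P$. Because $\nu$ is the inversion set of $w_\nu$, the tangent space
of this cell at $bw_\nu P$ is $bw_\nu\cdot{\rm span}(\nu)$. Factor $bw_\nu=kp$ with
$k\in K$ and $p\in P$. Then $k^{-1}$ carries that tangent space to
$p\cdot{\rm span}(\nu)$, whose top exterior power is spanned by $u=pv_\nu$. The
unipotent radical of $P$ acts trivially on $V$, by the cominuscule condition, so
$u\in V_\nu$. By Schur's lemma,
$\langle Au,u\rangle=\langle Av_\nu,v_\nu\rangle\langle u,u\rangle$. Thus
\[\omega(A)=\langle Av_\nu,v_\nu\rangle\,\omega(1_V)^n\quad\mbox{along the cell,}\]
and the integral is $\langle Av_\nu,v_\nu\rangle z^nf^\nu$.
\end{proof}

\begin{Corollary}\label{cor:length}
Let $|\lambda|+|\mu|=|\nu|$, $R\in\SYT(\lambda)$ and $S\in\SYT(\mu)$. Then
\[c_{\lambda,\mu}^\nu=f^\nu\,\|(\pi_R\otimes\pi_S)v_\nu\|^2.\]
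\end{Corollary}
\begin{proof}
We have $\chi(\pi_S)=\sigma_\mu$, by induction on $|\mu|$. Indeed, let $S'$, of shape
$\mu'$, be $S$ without its last box. Then $\chi(\pi_{S'}\otimes1)=
\sigma_{\mu'}\sigma_\Box$. Passing to $\pi_S=(\pi_{S'}\otimes1)\pi_\mu$ keeps only the
term in $\sigma_\mu$, whose coefficient is $1$. It follows that
$\chi(\pi_R\otimes\pi_S)=\sigma_\lambda\sigma_\mu$. Now compare the coefficients of
$\sigma_\nu$.
\end{proof}

\subsection{The simply-laced types}
We postpone the proof of the next statement to Section~6.

\begin{Proposition}\label{prop:deform}
For each shape $\nu$ and all small $t>0$, there is a unit vector
$v_\nu(t)\in V^{\otimes|\nu|}$ of weight $\wt(\nu)$ such that
\[\|(\pi_R(t)\otimes\pi_S(t))\,v_\nu(t)\|=\|(\pi_R\otimes\pi_S)\,v_\nu\|\]
for all straight standard tableaux $R,S$, possibly empty, with $|\nu|$ boxes in total.
\end{Proposition}

Uniqueness of rectification is part of Proposition~\ref{prop:limit}. For the rule we
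may assume $|\lambda|+|\mu|=|\nu|$, as otherwise both sides vanish. Fix
$R\in\SYT(\lambda)$. By Corollary~\ref{cor:length} and Proposition~\ref{prop:deform},
\begin{equation}\label{eqn:allt}
c_{\lambda,\mu}^\nu=f^\nu\,\|(\pi_R(t)\otimes\pi_S(t))\,v_\nu(t)\|^2 .
\end{equation}
Let $t\to0$ along a sequence for which $v_\nu(t)$ converges, say to $v$.

For $T\in\SYT(\nu)$, the instance $c_{\nu,\emptyset}^\nu=1$ of (\ref{eqn:allt}) gives
$\|\pi_T(t)v_\nu(t)\|^2=1/f^\nu$. The image of $\pi_T(t)$ is irreducible, so on the
weight space $\wt(\nu)$ it is the projection onto a line. By
Proposition~\ref{prop:limit}, this line tends to the line through $T$. Hence
$|\langle v,T\rangle|^2=1/f^\nu$. These $f^\nu$ numbers add up to $\|v\|^2=1$, so no
other word occurs in $v$.

Cut each $T\in\SYT(\nu)$ after its first $|\lambda|$ letters, as $T=T'\otimes T''$. By
Proposition~\ref{prop:limit}, $(\pi_R(t)\otimes\pi_S(t))T$ tends to $T$ if $T'=R$ and
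$T''$ rectifies to $S$, and tends to $0$ otherwise. Exactly $e_{\lambda,\mu}^\nu$
tableaux are of the first kind. So the limit of (\ref{eqn:allt}) reads
$c_{\lambda,\mu}^\nu=e_{\lambda,\mu}^\nu$.

\subsection{End of the proof; two root lengths}\label{sec:nonsimply}
The remaining reductions are well known; compare~\cite[Section~5.5]{TY}. The minuscule
varieties of groups that are not simply-laced are ${\mathbb P}^{2n-1}$ and
$OG(n,2n+1)$. They are also minuscule varieties of $SL_{2n}$ and $SO_{2n+2}$
respectively, with the same Schubert varieties. A finite poset is recovered from its
lattice of order ideals, so $\Lambda$ and the indexing by shapes are the same as well.
This finishes the minuscule case.

Let $G/P$ be cominuscule. By~\cite{BGG}, $H^\star(G/B;\R)$ is the coinvariant algebra
of $W$, and the coefficient of $\sigma_w$ in a class of degree $\ell(w)$ is found by
applying the operators $(1-s_\alpha)/\alpha$ along a reduced word for $w$. Passing to
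the dual root system keeps $W$ and the long roots, and doubles the short roots. A
reduced word for $w_\lambda$ has $\short(\lambda)$ short letters, since its letters are
$W$-conjugate to the inversions. So the Schubert classes of the dual, minuscule,
variety are $2^{\short(\lambda)}\sigma_\lambda$. We have just seen that these multiply
with structure constants $e_{\lambda,\mu}^\nu$. Therefore
\[c_{\lambda,\mu}^\nu=2^{\short(\nu)-\short(\lambda)-\short(\mu)}\,
e_{\lambda,\mu}^\nu ,\]
which is the cominuscule rule. \qed

\section{The Drinfeld twist and antisymmetric tensors}

\subsection{The Casimir tensor}
Let $\Omega\in\fs\otimes\fs$ be the tensor dual to the invariant form that $\fs$
inherits from $\mathfrak g$. Write $\Omega_{ij}$ for its action on the $i$th and $j$th
factors of a tensor product. Let $U_\hbar$ be the $\hbar$-adic quantized enveloping
algebra of $\fs$ for this form, with the coproduct $D_\hbar$ of
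Section~\ref{sec:words} and $t=e^\hbar$. Let $D$ be the usual coproduct of $U(\fs)$.

\begin{Theorem}[Drinfeld \cite{Dr1,Dr2}; see {\cite[Section~XIX.4]{Kassel}}]
\label{thm:drinfeld}
There is an isomorphism of $\C[[\hbar]]$-algebras $U_\hbar\cong U(\fs)[[\hbar]]$,
equal to the identity modulo $\hbar$, under which $D_\hbar=JD(\cdot)J^{-1}$ for some
$J\in U(\fs)^{\otimes2}[[\hbar]]$ satisfying $J\equiv1\bmod\hbar$ and
\[(J\otimes1)\cdot(D\otimes{\rm id})(J)=
(1\otimes J)\cdot({\rm id}\otimes D)(J)\cdot\Psi(\hbar\Omega_{12},\hbar\Omega_{23}).\]
Here $\Psi$ is a power series in two noncommuting variables.
\end{Theorem}

We need no further information about $\Psi$, because of the next lemma, which is
implicit in~\cite{Kostant61}.

\begin{Lemma}\label{lem:casimir}
The orthogonal projection $N$ of $V^{\otimes|\nu|}$ onto $V_\nu$ commutes with every
$\Omega_{ij}$.
\end{Lemma}
\begin{proof}
Write $\mathfrak g=\mathfrak n_-\oplus\mathfrak l\oplus\mathfrak n$, where
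$\mathfrak n$ is the nilradical of $\mathfrak p$. Then $V\cong\mathfrak n_-$ and
$V^*\cong\mathfrak n$. Let $\Omega'$ be the Casimir tensor of $\mathfrak l$. For
$x,y\in\mathfrak n_-$ and $x',y'\in\mathfrak n$, invariance of the form gives
\[(\Omega'(x\otimes y),\,x'\otimes y')=([x,x'],[y,y'])=-([y,[x,x']],\,y').\]
This is symmetric in $x$ and $y$, since $[x,y]=0$. So $\Omega'$ kills $\bigwedge^2V$.
As $\Omega'$ commutes with the flip, its product with the antisymmetrizer of
$V\otimes V$ is zero in either order. Hence $\Omega'_{ij}N=N\Omega'_{ij}=0$. The center
of $\mathfrak l$ acts on $V$ by scalars, so $\Omega_{ij}$ and $\Omega'_{ij}$ differ by a
scalar.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:deform}}
Let $n=|\nu|$; we may assume $n\geq1$. Treat $t$ as an indeterminate. An isotypic
component is obtained from the matrices (\ref{eqn:EF}) by taking kernels and spans. So
$\pi_\gamma(t)$ becomes a symmetric matrix over $\R(t)$, which specializes to the
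earlier $\pi_\gamma(t)$ for all but finitely many $t>0$. Embed $\R(t)$ in
$\C((\hbar))$ by $t=e^\hbar$. For an interval $I\subseteq\{1,\ldots,n\}$, a superscript
$I$ indicates an operator applied to the tensor factors in $I$.

\medskip\noindent\emph{Transporting $N$:}
The algebra $U_\hbar$ acts on $V^{\otimes n}[[\hbar]]$ in two ways: classically,
through $U(\fs)[[\hbar]]$, and by (\ref{eqn:EF}). Finite-dimensional $\fs$-modules have
no nontrivial deformations. Hence the isomorphism of Theorem~\ref{thm:drinfeld} matches
irreducibles of equal highest weight, and for $n=1$ some map
$J_\bullet\equiv1\bmod\hbar$ carries the first action to the second. For each complete
bracketing $b=(b')(b'')$ of $n\geq2$ factors, define recursively
\[J_b=(J_{b'}\otimes J_{b''})\,J,\]
where $J$ acts classically on the two blocks. Then $J_b\equiv1\bmod\hbar$, and $J_b$
carries the first action to the second. Moreover,
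\begin{equation}\label{eqn:conj}
J_b\,\pi_\gamma^I\,J_b^{-1}=\pi_\gamma^I(t)\qquad
\mbox{whenever $I$ is a bracket of $b$,}
\end{equation}
counting single factors and the whole product as brackets. For the whole product this
holds because $J_b$ is an isomorphism of modules. Any other bracket lies within one
block, so $\pi_\gamma^I$ commutes with $J$, and induction applies.

By Theorem~\ref{thm:drinfeld}, one use of the associative law in $b$ multiplies $J_b$
on the right by a power series in the $\hbar\Omega_{ij}$. (When the law is used inside
a block, this series is an $\fs$-endomorphism of that block, so it passes through the
outer factors $J$.) By Lemma~\ref{lem:casimir}, the idempotent
\[N(t)=J_b\,N\,J_b^{-1}\]
is therefore \emph{independent of $b$}. It commutes with the action (\ref{eqn:EF}).

Put $Q=\pi_R\otimes\pi_S$ and $Q(t)=\pi_R(t)\otimes\pi_S(t)$. Schur's lemma gives
$NQN=\|Qv_\nu\|^2N$. The intervals occurring in $Q$ are nested or disjoint, so they are
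brackets of a single $b$. Conjugating by that $J_b$, we get
\begin{equation}\label{eqn:NQN}
N(t)\,Q(t)\,N(t)=\|Qv_\nu\|^2\,N(t).
\end{equation}

\medskip\noindent\emph{Returning to real $t$:}
By Lemma~\ref{lem:roots}(b), $V_\nu$ occurs just once in $\bigwedge^nV$. So $V_\nu$ is
the common fixed space of $\pi_\nu$ and the $n-1$ antisymmetrizers of adjacent factors.
By (I), $V\otimes V$ is multiplicity free. Hence each of these $n$ operators $C$ is a
sum of projections $\pi_\gamma^I$ for a single interval $I$. Let $C(t)$ be the
corresponding sum of the $\pi_\gamma^I(t)$. Choosing a $b$ that has $I$ as a bracket, we
find from (\ref{eqn:conj}) that
\[C(t)\equiv C\bmod\hbar\qquad\mbox{and}\qquad C(t)N(t)=N(t)C(t)=N(t).\]

Let $Z$ be the common fixed space of the $C(t)$ over $\C((\hbar))$. It is defined over
$\R(t)$. The rank of a linear system can only drop modulo $\hbar$, so
$\dim Z\leq\dim V_\nu$. Since the $C(t)$ are symmetric, both $N(t)$ and its transpose are
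idempotents of rank $\dim V_\nu$ with image inside $Z$. So both have image $Z$, and
$N(t)N(t)^{\top}=N(t)^{\top}$. The left side is symmetric. Thus $N(t)$ is the
\emph{orthogonal} projection onto $Z$, and its entries lie in $\R(t)$.

We may now specialize $t$ to any small positive number. Then $N(t)$ is the orthogonal
projection onto a nonzero submodule of the image of $\pi_\nu(t)$. Let $v_\nu(t)$ be a
unit highest weight vector of this submodule. By (\ref{eqn:NQN}),
$\|Q(t)v_\nu(t)\|^2=\|Qv_\nu\|^2$ for all $R$ and $S$. \qed

\section{Final remarks and questions}

The three main steps use the cominuscule hypothesis in the same form: the nilradical
of $\mathfrak p$ is abelian. This makes the low boxes a chain
(Lemma~\ref{lem:roots}), makes the invariant forms closed and pointwise computable on
Schubert cells (Proposition~\ref{prop:forms}), and makes the Casimir tensor a scalar on
$\bigwedge^2V$ (Lemma~\ref{lem:casimir}).

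Chaput and Perrin~\cite{CP} conjecture the rule for all $\Lambda$-minuscule classes, in
their terminology, of Kac-Moody homogeneous spaces. They prove it in many cases that
are not covered here. Likewise, Proctor's theorem holds for all $d$-complete posets.

\begin{Problem}
Adapt the deformation argument to that generality.
\end{Problem}

Our limit keeps only the constant term of $v_\nu(t)$.

\begin{Problem}
Do the higher terms have a meaning in Schubert calculus, for instance in relation to the
$K$-theoretic rule of~\cite{BS}?
\end{Problem}

\end{document}
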